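\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{On Separable Extremely Non-Complex Spaces}
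\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable infinite-dimensional real Banach space which is extremely non-complex, that is, on which $\|\id+T^2\|=1+\|T^2\|$ for every operator $T$. We then show that, on the same space, the numerical radius of every continuous polynomial equals its norm. Thus the real line is not the only real Banach space whose polynomial numerical index of order two is one, which answers a question of Kadets, Mart\'{\i}n and Pay\'a. Finally, we obtain a separable space with both properties which contains every separable Banach space isometrically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real Banach space admits a complex structure if it carries an operator $T$ with $T^2=-\id$. Dieudonn\'e observed that the James space has no such operator \cite{Dieudonne}. Further examples are due to Szarek \cite{Szarek} and to Gowers and Maurey \cite{GowersMaurey}. In their study of norm equalities, Kadets, Mart\'{\i}n and Mer\'{\i} \cite{KadetsMartinMeri} asked whether the squares can be as far from $-\id$ as the triangle inequality allows, that is, whether a real Banach space of dimension greater than one can satisfy
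\begin{equation*}
    \|\id+T^2\|=1+\|T^2\| \quad \text{for every operator } T.
\end{equation*}
Such spaces are called extremely non-complex. Koszmider, Mart\'{\i}n and Mer\'{\i} showed that they exist \cite{KMM09}, starting from Koszmider's $C(K)$ spaces with few operators \cite{Koszmider}, and later found more examples among subspaces of $C(K)$ spaces \cite{KMM11}. Mart\'{\i}n and Mer\'{\i} began the study of their general properties \cite{MartinMeri}. Recently, Langemets proved that every extremely non-complex space of dimension greater than one has the Daugavet property \cite{Langemets}. All the examples just mentioned are non-separable. To our knowledge, the existence of a separable one has been open since \cite{KMM09}.

A second problem on norm equalities concerns polynomials. The polynomial numerical index $n^{(k)}(X)$, introduced by Choi, Garc\'{\i}a, Kim and Maestre \cite{CGKM}, equals one when the numerical radius and the norm agree on all $k$-homogeneous polynomials from $X$ into itself. Complex $C(K)$ spaces have this property for every $k$. In contrast, the real spaces $c_0$, $\ell_1$ and $\ell_\infty$ satisfy $n^{(2)}=1/2$ \cite{KimMartinMeri}. Kadets, Mart\'{\i}n and Pay\'a asked whether $\R$ is the only real Banach space with $n^{(2)}(X)=1$ \cite[Problem~44]{KMP}. Lee proved that this is so among finite-dimensional spaces \cite{Lee}, and Lee and Mart\'{\i}n excluded the infinite-dimensional spaces with a $1$-unconditional basis \cite{LeeMartin}. On the positive side, it follows from the work of Dantas, Mart\'{\i}n and Perreau \cite{DantasMartinPerreau} that the numerical radius equals the norm for weakly compact polynomials on spaces with the Daugavet property. That result does not cover arbitrary polynomials.

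Our approach to both problems comes from a paper on a different subject. In order to expose a non-elementary tensor, Dantas, Mazzitelli and Rodr\'{\i}guez \cite{DMR} renorm $c_0$ by adding to a small ball multiples of the truncations of three sequences with constant tails. Their tensor then becomes the barycentre of a triangle whose vertices exist only in the bidual. Coefficients along these vertices can be read from the far coordinates, which tend to zero on the space but not on the vertices. We use this device with James spaces in place of $c_0$, and we repeat it at a dense set of points of the ball. The way it is repeated is modelled on the subspace of $L_1$ of Bourgain and Rosenthal \cite{BourgainRosenthal}, in the version with the Daugavet property due to Kadets and Werner \cite{KadetsWerner}.

In this paper we solve both problems with a single space. We first construct a separable infinite-dimensional extremely non-complex space $X$ (Theorem~\ref{thm:linear}). We then prove that the numerical radius of every continuous polynomial on $X$ equals its norm, so that $n^{(k)}(X)=1$ for every $k$ (Theorem~\ref{thm:polynomial}). Finally, we show that $X$ can be made to contain any prescribed separable space, in many cases as a $1$-complemented subspace (Theorem~\ref{thm:subspaces}).

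\section{Notation}

All Banach spaces are {\bf real} and all operators are linear and bounded. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $\cL(X)$ for the algebra of operators on $X$. The convex hull of a set $A$ is $\co(A)$. The space $X$ has the Daugavet property if $\|\id+T\|=1+\|T\|$ for every rank-one $T\in\cL(X)$. An operator is strictly singular if it is bounded below on no infinite-dimensional subspace. Finite sums of strictly singular operators are strictly singular, and $\ell_q$ does not embed into $\ell_p$ when $1\leq p\neq q<\infty$ (see \cite[Sections 2.a and 2.c]{LT}).

By a polynomial $P:X\to X$ we mean a finite sum of continuous homogeneous polynomials, constants included. Its norm and its numerical radius are
\begin{align*}
    \|P\|&:=\sup\{\|P(x)\|:x\in B_X\},\\
    v(P)&:=\sup\{|x^*(P(x))|: x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\}.
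\end{align*}
The number $n^{(k)}(X)$ is the infimum of $v(P)$ over all $k$-homogeneous $P$ of norm one. We use the Bishop--Phelps--Bollob\'as theorem \cite{Bollobas} in the following form: if $g_m\in B_X$ and $g_m^*\in B_{X^*}$ satisfy $g_m^*(g_m)\to1$, then there are $u_m\in S_X$ and $u_m^*\in S_{X^*}$ such that $u_m^*(u_m)=1$ and $\|u_m-g_m\|+\|u_m^*-g_m^*\|\to0$.

For $1<p<\infty$, the James space $J_p$ consists of the sequences $a\in c_0$ for which
\begin{equation*}
    \|a\|_{J_p}:=\sup\Big\{\Big(\sum_{i=1}^r|a(k_i)-a(k_{i-1})|^p\Big)^{1/p}: r\in\N,\ k_0<\dots<k_r\Big\}
\end{equation*}
is finite. Its unit vectors and coordinate functionals are denoted by $e_k$ and $e_k^*$, and we put $s_n:=e_1+\dots+e_n$. Note that $\|a\|_\infty\leq\|a\|_{J_p}$ and $\|s_n\|_{J_p}=1$. We need two classical properties of these spaces (see \cite{James}, \cite{EdelsteinMityagin} and \cite{Laustsen}).
\begin{enumerate}
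    \item[(J1)] The sequence $(e_k)$ is a shrinking basis of $J_p$, the sequence $(s_n)$ converges weak-star to $\one=(1,1,\ldots)\in J_p^{**}$, and $J_p^{**}=J_p\oplus\R\one$.
    \item[(J2)] Every closed infinite-dimensional subspace of $J_p$ contains a copy of $\ell_p$.
\end{enumerate}
The second one follows by a gliding hump argument, since normalized blocks whose supports are separated by gaps are equivalent to the unit vector basis of $\ell_p$.

By (J1), for each $R\in\cL(J_p)$ there is a unique number $\tau(R)$ such that $R^{**}\one-\tau(R)\one\in J_p$. This is the scalar by which $R^{**}$ acts on the line $J_p^{**}/J_p$. Hence $\tau:\cL(J_p)\to\R$ is a unital algebra homomorphism, and
\begin{equation}\label{eq:tau}
    \tau(R)=\lim_{k\to\infty}\lim_{n\to\infty}e_k^*(Rs_n).
\end{equation}

By a measure on a set we always mean a finitely supported signed measure. Its total variation norm is $\|\mu\|$, and $\delta_\omega$ is the Dirac measure at $\omega$. All integrals below are therefore finite sums.

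\section{The linear case}\label{sec:linear}

In this section we build the space and prove the norm equality for squares.

\begin{introthm}\label{thm:linear}
There exists a separable infinite-dimensional real Banach space $X$ such that $\|\id+T^2\|=1+\|T^2\|$ for every $T\in\cL(X)$.
\end{introthm}

The obvious candidates cannot be renormed to give such a space. A space isomorphic to its square has a complex structure, which rules out $L_1[0,1]$ and every separable infinite-dimensional $C(K)$. Moreover, $X$ must have the Daugavet property \cite{Langemets}, so it must contain $\ell_1$ \cite{KSSW}. This rules out the spaces of James, Szarek and Gowers--Maurey.

The plan is the following. To each $x$ in a dense subset of $B_X$ we attach simplices in $B_{X^{**}}$ whose barycentres approach $x$. Their vertices have the form $x+z_p$, where $z_p$ is the vector $\one$ in the bidual of a complemented copy of $J_p$. If $T$ almost attains its norm at $x$, then $T^{**}$ almost attains it at one of these vertices. The tail of $T^{**}(x+z_p)$ in the copy of $J_p$ is a number $\chi_p(T)$, and the geometry of the ball will give $\|\id+T\|=1+\|T\|$ as soon as these numbers are non-negative. We use each exponent $p$ only once, and we show that the rest of the space contains no other copy of $J_p$. This forces $\chi_p(T^2)=\chi_p(T)^2\geq0$, as in Dieudonn\'e's argument. Sums of James spaces with distinct exponents were used to produce homomorphisms on algebras of operators by Dales, Loy and Willis \cite{DLW}.

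We begin with a known fact on James spaces, which is contained in Laustsen's work \cite{Laustsen}. The proof is short, so we include it.

\begin{fact}\label{fact:james}
Suppose that $R\in\cL(J_p)$ factors through a Banach space $Z$ and that $\tau(R)\neq0$. Then $J_p$ is isomorphic to a complemented subspace of $Z$.
\end{fact}

\begin{proof}
We may assume that $\tau(R)=1$. Put $W:=R-\id$. Then $w:=W^{**}\one$ belongs to $J_p$, so $Ws_n\to w$ weakly. By Mazur's theorem, there are positive integers $k_0<k_1<\cdots$ and vectors $u_i\in\co\{s_n:k_i\leq n<k_{i+1}\}$ such that $\sum_{i\geq0}\|Wu_i-w\|\leq1/4$. For finitely supported $a\in J_p$, define
\begin{equation*}
    Aa:=\sum_{i\geq1}a(i)(u_i-u_{i-1}) \quad\text{and}\quad Ba:=(a(k_j))_{j\geq1}.
\end{equation*}
The vector $Aa$ is a convex combination of vectors $\sum_i a(i)(s_{n_i}-s_{n_{i-1}})$ with $k_i\leq n_i<k_{i+1}$. Each of these is obtained from $(0,a(1),a(2),\ldots)$ by repeating terms, so its norm is at most $2\|a\|_{J_p}$. Thus $A$ and $B$ extend to operators on $J_p$ with $\|A\|\leq2$ and $\|B\|\leq1$.

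Since $u_i(k_j)$ equals $1$ for $j\leq i$ and $0$ for $j>i$, we have $BA=\id$. Also,
\begin{equation*}
    \|WAa\|\leq\|a\|_\infty\sum_{i\geq1}\|Wu_i-Wu_{i-1}\|\leq\tfrac12\|a\|_{J_p}.
\end{equation*}
Hence $BRA=\id+BWA$ is invertible, and the identity of $J_p$ factors through $Z$.
\end{proof}

The construction depends on a separable Banach space $E$ and on a countably infinite set $\Lambda\subseteq(2,\infty)$. The choice $E=\{0\}$ is enough until Section~\ref{sec:subspaces}. Split $\Lambda$ into disjoint sets $\Lambda_1,\Lambda_2,\ldots$ such that $\Lambda_m$ has $2^m$ elements. Put $H_0:=E$ and $K_0:=B_E$. For $m\geq1$, put
\begin{equation*}
    H_m:=\Big(\bigoplus_{p\in\Lambda_m}J_p\Big)_\infty
    \quad\text{and}\quad
    K_m:=\frac1mB_{H_m}\cup\{s_{p,n}:p\in\Lambda_m,\ n\in\N\},
\end{equation*}
where $s_{p,n}$ is the vector $s_n$ of the summand $J_p$. Likewise, $e_{p,k}^*$ is the $k$-th coordinate functional of that summand. The sets $K_m$ are the analogues of the set which generates the ball in \cite[Section~3]{DMR}. We denote the norm of $H_m$ by $|\cdot|$. Each $K_m$ is contained in $B_{H_m}$ and contains a ball centred at zero. Moreover,
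\begin{equation}\label{eq:onesided}
    -\frac1m\leq e_{p,k}^*(h)\leq1 \qquad (m\geq1,\ h\in K_m,\ p\in\Lambda_m,\ k\in\N).
\end{equation}

The norm of $X$ will be defined by a family of functions which play the role of bounded martingales. Let $\Omega$ be the set of all sequences $\omega=(\omega_m)_{m\geq0}$ with $\omega_m\in K_m$ and only finitely many non-zero terms. For $m\geq-1$, let $\omega|_m$ be obtained from $\omega$ by replacing the terms of index greater than $m$ by zero, and let $\Omega_m:=\{\omega|_m:\omega\in\Omega\}$. In particular, $\Omega_{-1}=\{0\}$. If $\omega\in\Omega_{m-1}$ and $h\in K_m$, then $\omega\oplus h\in\Omega_m$ is obtained from $\omega$ by placing $h$ in position $m$.

We call a bounded function $\Phi:\Omega\to\R$ \emph{admissible} if $\Phi(0)=0$ and, for every $m\geq0$ and $\omega\in\Omega_{m-1}$, there is $D_m\Phi(\omega)\in H_m^*$ such that
\begin{equation}\label{eq:admissible}
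    \Phi(\omega\oplus h)-\Phi(\omega)=D_m\Phi(\omega)(h) \qquad (h\in K_m).
\end{equation}
This functional is unique because $K_m$ spans $H_m$. The admissible functions form a vector space, on which each $D_m$ is linear.

\begin{fact}\label{fact:rules}
The following statements hold.
\begin{enumerate}[\rm(a)]
    \item If $\Phi$ is admissible and $m\geq-1$, then $\Phi^{[m]}(\omega):=\Phi(\omega|_m)$ is admissible. We have $D_l\Phi^{[m]}=D_l\Phi$ for $l\leq m$ and $D_l\Phi^{[m]}=0$ for $l>m$.
    \item If $f\in H_m^*$, then $G(\omega):=f(\omega_m)$ is admissible. We have $D_mG\equiv f$ and $D_lG=0$ for $l\neq m$.
    \item Let $m\geq-1$, let $G$ be admissible and vanish on $\Omega_m$, and let $b:\Omega\to\R$ be bounded and depend only on $\omega|_m$. Then $bG$ is admissible and $D_l(bG)=b\,D_lG$ for every $l$.
\end{enumerate}
\end{fact}

\begin{proof}
Parts (a) and (b) are immediate from \eqref{eq:admissible}. For (c), take $\omega\in\Omega_{l-1}$ and $h\in K_l$. If $l\leq m$, then $G$ vanishes at both $\omega$ and $\omega\oplus h$. If $l>m$, then $b(\omega\oplus h)=b(\omega)$. In both cases the increment of $bG$ is $b(\omega)D_lG(\omega)(h)$.
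\end{proof}

Let $V$ be the algebraic direct sum of the spaces $H_m$, $m\geq0$. Put $V_m:=H_0\oplus\dots\oplus H_m$ and let $\pi_m:V\to V_m$ be the natural projection. We are going to choose, for each $m\geq0$, a measure $\mu_m$ of norm one on $\Omega_{m-1}$, starting with $\mu_0:=\delta_0$. Once $\mu_0,\ldots,\mu_m$ are chosen, we define, for $y=(y_l)\in V_m$ and admissible $\Phi$,
\begin{equation}\label{eq:norm}
    \langle\Phi,y\rangle:=\sum_{l=0}^m\int D_l\Phi(\omega)(y_l)\,d\mu_l(\omega)
    \quad\text{and}\quad
    \|y\|:=\sup_{\|\Phi\|_\infty\leq1}\langle\Phi,y\rangle.
\end{equation}
These quantities do not change when $y$ is regarded as an element of $V_{m+1}$. We say that a measure $\nu$ on $\Omega$ \emph{represents} $y$ if $\int\Phi\,d\nu=\langle\Phi,y\rangle$ for every admissible $\Phi$. We also fix functions $\sigma_l:\Omega_{l-1}\to\{-1,1\}$ with $\int\sigma_l\,d\mu_l=1$.

\begin{fact}\label{fact:norm}
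Suppose that $\mu_0,\ldots,\mu_m$ have been chosen. Then \eqref{eq:norm} defines a norm on $V_m$ with the following properties.
\begin{enumerate}[\rm(a)]
    \item $|y_l|\leq\|y\|$ and $\|\pi_ly\|\leq\|y\|$ for $y\in V_m$ and $0\leq l\leq m$.
    \item $\|h\|=|h|$ for $h\in H_0$, and $\|h\|\leq2l|h|$ for $h\in H_l$ with $1\leq l\leq m$.
    \item Every $y\in V_m$ with $\|y\|<1$ is represented by a measure of norm one on $\Omega_m$.
\end{enumerate}
\end{fact}

\begin{proof}
For $h\in K_l$ and admissible $\Phi$, we have
\begin{equation}\label{eq:increment}
    \langle\Phi,h\rangle=\int\big(\Phi(\omega\oplus h)-\Phi(\omega)\big)\,d\mu_l(\omega).
\end{equation}
So $h$ is represented by a measure on $\Omega_l$ of norm at most $2$, and by $\delta_{0\oplus h}$ if $l=0$. This gives the upper estimates in (b). It also shows that $\|\cdot\|$ is a finite seminorm and that every element of $V_m$ is represented by some measure on $\Omega_m$.

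If $f\in B_{H_l^*}$, then $\Phi(\omega):=\sigma_l(\omega|_{l-1})f(\omega_l)$ is admissible by Fact~\ref{fact:rules}. It satisfies $\|\Phi\|_\infty\leq1$ and $\langle\Phi,y\rangle=f(y_l)$. Hence $|y_l|\leq\|y\|$, so $\|\cdot\|$ is a norm and (b) holds. The identity $\langle\Phi,\pi_ly\rangle=\langle\Phi^{[l]},y\rangle$, valid for every admissible $\Phi$, completes the proof of (a).

For (c), let $M$ be the normed space of measures on $\Omega_m$ and let $N\subseteq M$ be the subspace of those which represent zero. Take $\nu\in M$ representing $y$. By the Hahn--Banach theorem, there is $F:\Omega_m\to[-1,1]$ which annihilates $N$ and satisfies $\int F\,d\nu=\dist(\nu,N)$. Since $\delta_0\in N$, we have $F(0)=0$. Let $l\leq m$ and $\omega\in\Omega_{l-1}$. Whenever a finite linear combination $\sum_ic_ih_i$ of elements of $K_l$ vanishes, \eqref{eq:admissible} gives
\begin{equation*}
    \sum_ic_i(\delta_{\omega\oplus h_i}-\delta_\omega)\in N.
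\end{equation*}
Therefore $h\mapsto F(\omega\oplus h)-F(\omega)$ extends from $K_l$ to a linear functional on $H_l$. This functional is bounded on a ball, so it is continuous. It follows that $\Phi(\omega):=F(\omega|_m)$ is admissible, and
\begin{equation*}
    \dist(\nu,N)=\int\Phi\,d\nu=\langle\Phi,y\rangle\leq\|y\|<1.
\end{equation*}
Thus $y$ is represented by some $\nu'\in M$ with $\|\nu'\|<1$. All the measures $\nu'+t\delta_0$, $t\in\R$, represent $y$, and by continuity one of them has norm one.
\end{proof}

We now choose the measures. For each $m\geq0$, fix a countable dense set $C_m\subseteq H_m$ containing zero, and let $C$ be the countable set of those $y\in V$ with $y_m\in C_m$ for all $m$. Let $(c_m)_{m\geq1}$ be a sequence in $C$ in which every element of $C$ occurs infinitely often. Suppose that $m\geq1$ and that $\mu_0,\ldots,\mu_{m-1}$ have been chosen. Put
\begin{equation*}
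    x_m:=\begin{cases}c_m&\text{if } c_m\in V_{m-1} \text{ and } \|c_m\|<1,\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
By Fact~\ref{fact:norm}(c), we can take a measure $\mu_m$ of norm one on $\Omega_{m-1}$ which represents $x_m$. This completes the recursion.

Let $X=X(E,\Lambda)$ be the completion of $(V,\|\cdot\|)$. By Fact~\ref{fact:norm}, the norm of $X$ is equivalent to $|\cdot|$ on each $H_m$. So $C$ is dense in $X$, and $X$ is separable and infinite-dimensional. Each $\pi_m$ extends to a contractive projection of $X$ onto $V_m$, and $\pi_mx\to x$ for every $x\in X$. For $p\in\Lambda$, the coordinate projection onto the summand $J_p$ extends to a bounded projection $Q_p$ on $X$. From now on $e_{p,k}^*$ stands for $e_k^*\circ Q_p\in X^*$. Since $J_p\subseteq c_0$, we have
\begin{equation}\label{eq:tails}
    \lim_{k\to\infty}e_{p,k}^*(x)=0 \qquad (x\in X,\ p\in\Lambda).
\end{equation}

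Two sets will be used in this section and in the next one:
\begin{equation*}
    \mathcal D:=\{x\in C:\|x\|<1\}
    \quad\text{and}\quad
    \Gamma:=\{\langle\Phi,\cdot\rangle:\Phi\text{ admissible},\ \|\Phi\|_\infty\leq1\}\subseteq B_{X^*}.
\end{equation*}
The set $\mathcal D$ is dense in $B_X$, and each $x\in\mathcal D$ equals $x_m$ for infinitely many $m$. The set $\Gamma$ satisfies $\|x\|=\sup_{\psi\in\Gamma}\psi(x)$ for every $x\in X$. The next lemma describes the ball around $x_m$.

\begin{lemma}\label{lem:geometry}
Let $m\geq1$.
\begin{enumerate}[\rm(a)]
    \item $x_m+K_m\subseteq B_X$.
    \item Let $\psi\in\Gamma$, $\theta\in\{-1,1\}$, $p\in\Lambda_m$ and $k\in\N$. Then the functional
    \begin{equation*}
        \varphi:=\psi\circ\pi_{m-1}+\big(\theta-\psi(x_m)\big)e_{p,k}^*
    \end{equation*}
    satisfies $\|\varphi\|\leq1+2/m$, and $\varphi(x_m+s_{p,n})=\theta$ for every $n\geq k$.
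\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in K_m$. Since $\mu_m$ represents $x_m$, equation \eqref{eq:increment} gives
\begin{equation*}
    \langle\Phi,x_m+h\rangle=\int\Phi(\omega\oplus h)\,d\mu_m(\omega)\leq\|\Phi\|_\infty
\end{equation*}
for every admissible $\Phi$. This proves (a).

For (b), write $\psi=\langle\Phi,\cdot\rangle$ with $\|\Phi\|_\infty\leq1$ and define
\begin{equation*}
    \Psi(\omega):=\Phi(\omega|_{m-1})+\big(\theta\sigma_m(\omega|_{m-1})-\Phi(\omega|_{m-1})\big)e_{p,k}^*(\omega_m).
\end{equation*}
By Fact~\ref{fact:rules}, $\Psi$ is admissible and, for every $y\in V$,
\begin{equation*}
    \langle\Psi,y\rangle=\psi(\pi_{m-1}y)+e_{p,k}^*(y)\int(\theta\sigma_m-\Phi)\,d\mu_m=\varphi(y).
\end{equation*}
In the last equality we used $\int\sigma_m\,d\mu_m=1$ and $\int\Phi\,d\mu_m=\psi(x_m)$. By \eqref{eq:onesided}, the number $t:=e_{p,k}^*(\omega_m)$ lies in $[-1/m,1]$, so $|\Psi(\omega)|\leq|1-t|+|t|\leq1+2/m$. Hence $\|\varphi\|\leq1+2/m$. Finally, $\pi_{m-1}(x_m+s_{p,n})=x_m$, and $e_{p,k}^*(x_m+s_{p,n})=1$ when $n\geq k$.
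\end{proof}

For $p\in\Lambda$, let $z_p\in X^{**}$ be the weak-star limit of $(s_{p,n})_n$, which exists by (J1). By Lemma~\ref{lem:geometry}(a), the simplex
\begin{equation*}
    \mathbf S_m:=\co\{x_m+z_p:p\in\Lambda_m\}
\end{equation*}
is contained in $B_{X^{**}}$. By Fact~\ref{fact:norm}(b), we have $\|\sum_{p\in\Lambda_m}\pm s_{p,n}\|\leq2m$ for every $n$ and all signs. Consequently,
\begin{equation}\label{eq:barycentre}
    \sum_{p\in\Lambda_m}|z_p(f)|\leq2m\|f\| \qquad (f\in X^*).
\end{equation}
In particular, the barycentre of $\mathbf S_m$ is within $2m2^{-m}$ of $x_m$. For $T\in\cL(X)$ and $p\in\Lambda$, we define, using \eqref{eq:tau},
\begin{equation}\label{eq:chi}
    \chi_p(T):=\tau\big(Q_pT|_{J_p}\big)=\lim_{k\to\infty}\lim_{n\to\infty}e_{p,k}^*(Ts_{p,n}).
\end{equation}

\begin{lemma}\label{lem:daugavet}
If $T\in\cL(X)$ satisfies $\chi_p(T)\geq0$ for every $p\in\Lambda$, then $\|\id+T\|=1+\|T\|$.
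\end{lemma}

\begin{proof}
Let $\eps>0$. Choose $x\in\mathcal D$ and $\psi\in\Gamma$ with $\psi(Tx)>\|T\|-\eps$. Take any $m$ with $x_m=x$ and put $\psi_m:=\psi\circ\pi_{m-1}$. Since $\Lambda_m$ has $2^m$ elements, \eqref{eq:barycentre} provides $p\in\Lambda_m$ such that
\begin{equation*}
    |z_p(T^*\psi_m)|\leq2m2^{-m}\|T\|.
\end{equation*}
Put $\varphi_k:=\psi_m+(1-\psi(x))e_{p,k}^*$. For $n\geq k$, Lemma~\ref{lem:geometry} gives
\begin{align*}
    \Big(1+\frac2m\Big)\|\id+T\|
    &\geq\varphi_k\big((\id+T)(x+s_{p,n})\big)\\
    &=1+\psi_m(Tx)+\psi_m(Ts_{p,n})\\
    &\qquad+\big(1-\psi(x)\big)\big(e_{p,k}^*(Tx)+e_{p,k}^*(Ts_{p,n})\big).
\end{align*}
Let first $n\to\infty$ and then $k\to\infty$. By \eqref{eq:tails} and \eqref{eq:chi},
\begin{align*}
    \Big(1+\frac2m\Big)\|\id+T\|
    &\geq1+\psi_m(Tx)+z_p(T^*\psi_m)+\big(1-\psi(x)\big)\chi_p(T)\\
    &\geq1+\psi_m(Tx)-2m2^{-m}\|T\|,
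\end{align*}
because $\psi(x)\leq1$ and $\chi_p(T)\geq0$. This holds for infinitely many $m$, and $\psi_m(Tx)\to\psi(Tx)$. Hence $\|\id+T\|\geq1+\|T\|-\eps$, and $\eps$ was arbitrary.
\end{proof}

It remains to show that the maps $\chi_p$ are multiplicative. For this we must make sure that no new copy of $J_p$ is spread over infinitely many of the spaces $H_m$. The following estimate is the reason for taking $\Lambda$ in $(2,\infty)$. Its proof uses the classical Riesz products with imaginary coefficients.

\begin{fact}\label{fact:blocks}
Let $0\leq m_0<m_1<\dots<m_n$ and let $w_j\in(\pi_{m_j}-\pi_{m_{j-1}})(X)$ for $j=1,\ldots,n$. Then
\begin{equation*}
    \max_{\eps\in\{-1,1\}^n}\Big\|\sum_{j=1}^n\eps_jw_j\Big\|\geq\frac1{4\sqrt n}\sum_{j=1}^n\|w_j\|.
\end{equation*}
\end{fact}

\begin{proof}
Let $\Phi_1,\ldots,\Phi_n$ be admissible with $\|\Phi_j\|_\infty\leq1$, and put
\begin{equation*}
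    G_j:=\tfrac12\big(\Phi_j^{[m_j]}-\Phi_j^{[m_{j-1}]}\big).
\end{equation*}
The function $G_j$ is admissible, is bounded by $1$, vanishes on $\Omega_{m_{j-1}}$ and depends only on $\omega|_{m_j}$. Moreover, $D_lG_j=0$ unless $m_{j-1}<l\leq m_j$, and $\langle G_j,w_j\rangle=\frac12\langle\Phi_j,w_j\rangle$. For $\eps\in\{-1,1\}^n$, consider the complex-valued functions $R_0^\eps:=1$ and
\begin{equation*}
    R_j^\eps:=\prod_{r=1}^j\Big(1+\frac{\mathrm i\,\eps_rG_r}{\sqrt n}\Big) \qquad (1\leq j\leq n).
\end{equation*}
They satisfy $|R_j^\eps|\leq(1+1/n)^{n/2}\leq2$. Summing the differences $R_j^\eps-R_{j-1}^\eps$, we get
\begin{equation*}
    F^\eps:=\im R_n^\eps=\frac1{\sqrt n}\sum_{j=1}^n\eps_j\,(\re R_{j-1}^\eps)\,G_j.
\end{equation*}
The function $\re R_{j-1}^\eps$ depends only on $\omega|_{m_{j-1}}$. By Fact~\ref{fact:rules}(c), the product $(\re R_{j-1}^\eps)G_j$ is admissible and its pairing with $w_r$ is zero for $r\neq j$. So $F^\eps$ is admissible, $\|F^\eps\|_\infty\leq2$, and
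\begin{equation*}
    2\Big\|\sum_{j=1}^n\eps_jw_j\Big\|
    \geq\Big\langle F^\eps,\sum_{j=1}^n\eps_jw_j\Big\rangle
    =\frac1{\sqrt n}\sum_{j=1}^n\big\langle(\re R_{j-1}^\eps)G_j,w_j\big\rangle.
\end{equation*}
The average of $R_{j-1}^\eps$ over all $\eps$ is the constant function $1$. Hence the average of the right-hand side is $\frac1{2\sqrt n}\sum_j\langle\Phi_j,w_j\rangle$. Taking the supremum over $\Phi_1,\ldots,\Phi_n$ finishes the proof.
\end{proof}

In the next lemma we use the convention that $Q_p=0$ when $p\notin\Lambda$.

\begin{lemma}\label{lem:nolp}
For every $p\in(2,\infty)$, the space $Y_p:=(\id-\pi_0-Q_p)(X)$ contains no copy of $\ell_p$.
\end{lemma}

\begin{proof}
Suppose that $U:\ell_p\to Y_p$ is an operator with $\|Uu\|\geq\|u\|$ for every $u$. For each $m$, the operator $\pi_mU$ is a finite sum of operators $Q_qU:\ell_p\to J_q$ with $q\neq p$. These are strictly singular by (J2), so $\pi_mU$ is strictly singular as well.

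Put $m_0:=0$. We can therefore choose recursively finitely supported unit vectors $u_j\in\ell_p$ with successive supports, and integers $m_j>m_{j-1}$, such that
\begin{equation*}
    \|\pi_{m_{j-1}}Uu_j\|<2^{-j-1} \quad\text{and}\quad \|Uu_j-\pi_{m_j}Uu_j\|<2^{-j-1} \qquad (j\geq1).
\end{equation*}
The vectors $w_j:=(\pi_{m_j}-\pi_{m_{j-1}})Uu_j$ satisfy $\sum_j\|w_j-Uu_j\|\leq1$. By Fact~\ref{fact:blocks},
\begin{equation*}
    \frac{n-1}{4\sqrt n}\leq\max_{\eps\in\{-1,1\}^n}\Big\|\sum_{j=1}^n\eps_jw_j\Big\|\leq\|U\|\,n^{1/p}+1
\end{equation*}
for every $n$. This is impossible because $p>2$.
\end{proof}

\begin{lemma}\label{lem:character}
Let $p\in\Lambda$ and suppose that $J_p$ is not isomorphic to a complemented subspace of $E$. Then $\chi_p:\cL(X)\to\R$ is a unital algebra homomorphism.
\end{lemma}

\begin{proof}
It is clear that $\chi_p$ is linear and that $\chi_p(\id)=1$. For $S,T\in\cL(X)$, we have
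\begin{equation*}
    Q_pST|_{J_p}=\big(Q_pS|_{J_p}\big)\big(Q_pT|_{J_p}\big)+Q_pS\pi_0T|_{J_p}+Q_pS(\id-\pi_0-Q_p)T|_{J_p}.
\end{equation*}
The second term factors through $E$. The third one factors through $Y_p$, which contains no copy of $J_p$ by Lemma~\ref{lem:nolp} and (J2). By Fact~\ref{fact:james}, $\tau$ vanishes on both terms. Since $\tau$ is multiplicative, $\chi_p(ST)=\chi_p(S)\chi_p(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $X:=X(\{0\},\Lambda)$ for any countably infinite $\Lambda\subseteq(2,\infty)$, and let $T\in\cL(X)$. By Lemma~\ref{lem:character}, $\chi_p(T^2)=\chi_p(T)^2\geq0$ for every $p\in\Lambda$. Lemma~\ref{lem:daugavet}, applied to $T^2$, gives $\|\id+T^2\|=1+\|T^2\|$.
\end{proof}

\begin{remark}
The same proof gives $\|\id+S\|=1+\|S\|$ whenever $S=q(T_1,\ldots,T_r)$, where $T_1,\ldots,T_r\in\cL(X)$ and $q$ is a real polynomial in non-commuting variables which is non-negative on $\R^r$. This covers all finite sums of squares and commutators.
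\end{remark}

\begin{remark}
By Lemma~\ref{lem:nolp} and (J2), for $p\in(2,\infty)$ the space $X(\{0\},\Lambda)$ contains $\ell_p$ if and only if $p\in\Lambda$. Hence there are continuum many pairwise non-isomorphic separable extremely non-complex spaces.
\end{remark}

\section{The polynomial case}\label{sec:polynomial}

We now turn to \cite[Problem~44]{KMP}. Every space constructed in Section~\ref{sec:linear} gives a negative answer.

\begin{introthm}\label{thm:polynomial}
Let $E$ be a separable Banach space, let $\Lambda\subseteq(2,\infty)$ be countably infinite and let $X=X(E,\Lambda)$. Then $v(P)=\|P\|$ for every polynomial $P:X\to X$. In particular, $X$ is an infinite-dimensional real Banach space with $n^{(k)}(X)=1$ for every $k\in\N$.
\end{introthm}

The proof follows that of Lemma~\ref{lem:daugavet}, with two changes. First, the numerical radius involves an absolute value, so we are free to choose the sign $\theta$ in Lemma~\ref{lem:geometry}. This takes the place of the hypothesis $\chi_p(T)\geq0$. Second, we need a version of \eqref{eq:barycentre} for polynomials. The set $x_m+K_m$ contains a cube of dimension $2^m$, and a polynomial which is bounded on a cube of such a large dimension is almost constant along most of its axes.

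The estimate we need goes back to Aron and Globevnik \cite{AronGlobevnik}; see \cite{ABE} for real scalars. We prove it in the form in which it is used.

\begin{fact}\label{fact:cube}
For every $d\in\N$ there is $M_d>0$ with the following property. If $N\in\N$ and $q:\R^N\to\R$ is a polynomial of degree at most $d$, then
\begin{equation*}
    \sum_{j=1}^N|q(re_j)-q(0)|\leq M_d\,r^d\sup_{t\in[-1,1]^N}|q(t)| \qquad (r\geq1).
\end{equation*}
\end{fact}

\begin{proof}
We may assume that $|q|\leq1$ on $[-1,1]^N$. Write $q=q_0+\dots+q_d$, where $q_k$ is $k$-homogeneous. There is a constant $A_d$ which bounds the coefficients of every one-variable polynomial of degree at most $d$ that is bounded by $1$ on $[-1,1]$. Applying this to $\lambda\mapsto q(\lambda t)$, we get $|q_k(t)|\leq A_d$ for $t\in[-1,1]^N$.

Fix $1\leq k\leq d$ and let $L$ be the symmetric $k$-linear form associated with $q_k$. By the polarization formula,
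\begin{equation*}
    |L(t^1,\ldots,t^k)|\leq\frac{k^k}{k!}A_d\leq\mathrm e^dA_d \qquad (t^1,\ldots,t^k\in[-1,1]^N).
\end{equation*}
Let $\eps^1,\ldots,\eps^{k-1}$ be independent and uniformly distributed in $\{-1,1\}^N$. Define $\eps^k$ by $\eps^k_j:=\operatorname{sign}(q_k(e_j))\,\eps_j^1\cdots\eps_j^{k-1}$, where the empty product is $1$. When we expand $L(\eps^1,\ldots,\eps^k)$ by multilinearity, the term with indices $j_1,\ldots,j_k$ has mean zero unless all the indices coincide. Hence
\begin{equation*}
    \sum_{j=1}^N|q_k(e_j)|=\mathbb E\,L(\eps^1,\ldots,\eps^k)\leq\mathrm e^dA_d.
\end{equation*}
Since $q(re_j)-q(0)=\sum_{k=1}^dr^kq_k(e_j)$, we can take $M_d:=d\,\mathrm e^dA_d$.
\end{proof}

\begin{lemma}\label{lem:polynomial}
Let $P:X\to X$ be a polynomial of degree at most $d$, let $\psi\in\Gamma$ and let $m\geq1$. There are $g\in B_X$ and $\varphi\in X^*$ such that $\|\varphi\|\leq1+2/m$, $|\varphi(g)|=1$ and
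\begin{equation*}
    \varphi(P(g))\geq\psi\big(\pi_{m-1}P(x_m)\big)-M_d\,m^d\,2^{-m}\|P\|.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\psi_m:=\psi\circ\pi_{m-1}$ and consider the polynomial
\begin{equation*}
    q(t):=\psi_m\Big(P\Big(x_m+\frac1m\sum_{p\in\Lambda_m}t_ps_{p,1}\Big)\Big) \qquad (t\in\R^{\Lambda_m}).
\end{equation*}
If $t\in[-1,1]^{\Lambda_m}$, then $\frac1m\sum_pt_ps_{p,1}\in K_m$, so $|q(t)|\leq\|P\|$ by Lemma~\ref{lem:geometry}(a). We apply Fact~\ref{fact:cube} with $N=2^m$ and $r=m$. It provides $p\in\Lambda_m$ such that the point $g:=x_m+s_{p,1}$ satisfies
\begin{equation}\label{eq:axis}
    |\psi_m(P(g))-\psi_m(P(x_m))|\leq M_d\,m^d\,2^{-m}\|P\|.
\end{equation}
Again by Lemma~\ref{lem:geometry}(a), $g\in B_X$. Choose $\theta\in\{-1,1\}$ with $\theta\,e_{p,1}^*(P(g))\geq0$ and put
\begin{equation*}
    \varphi:=\psi_m+\big(\theta-\psi(x_m)\big)e_{p,1}^*.
\end{equation*}
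By Lemma~\ref{lem:geometry}(b), $\|\varphi\|\leq1+2/m$ and $\varphi(g)=\theta$. Moreover,
\begin{equation*}
    \varphi(P(g))-\psi_m(P(g))=\big(1-\theta\psi(x_m)\big)\,|e_{p,1}^*(P(g))|\geq0.
\end{equation*}
Together with \eqref{eq:axis}, this gives the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Let $P$ have degree at most $d$ and let $\eps>0$. Choose $x\in\mathcal D$ and $\psi\in\Gamma$ with $\psi(P(x))>\|P\|-\eps$. In what follows, $m$ runs over the infinite set of indices with $x_m=x$. Let $g_m$ and $\varphi_m$ be given by Lemma~\ref{lem:polynomial}, and put
\begin{equation*}
    g_m^*:=\frac{\varphi_m(g_m)}{1+2/m}\,\varphi_m\in B_{X^*}.
\end{equation*}
Then $g_m^*(g_m)\to1$. Since $\pi_{m-1}P(x)\to P(x)$ and $m^d2^{-m}\to0$, we also have
\begin{equation*}
    \liminf_m|g_m^*(P(g_m))|\geq\psi(P(x))>\|P\|-\eps.
\end{equation*}
The Bishop--Phelps--Bollob\'as theorem provides $u_m\in S_X$ and $u_m^*\in S_{X^*}$ with $u_m^*(u_m)=1$ and $\|u_m-g_m\|+\|u_m^*-g_m^*\|\to0$. As $P$ is bounded and uniformly continuous on $B_X$, we conclude that
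\begin{equation*}
    v(P)\geq\liminf_m|u_m^*(P(u_m))|\geq\|P\|-\eps.
\end{equation*}
So $v(P)\geq\|P\|$, and the reverse inequality always holds.
\end{proof}

\section{Spaces with prescribed subspaces}\label{sec:subspaces}

So far the space $E$ could have been taken to be trivial. Letting it vary, we obtain the following extension of Theorems~\ref{thm:linear} and~\ref{thm:polynomial}.

\begin{introthm}\label{thm:subspaces}
Let $E$ be a separable real Banach space.
\begin{enumerate}[\rm(a)]
    \item $E$ is isometric to a $1$-complemented subspace of a separable Banach space $X$ such that $v(P)=\|P\|$ for every polynomial $P:X\to X$.
    \item Suppose that, for infinitely many $p\in(2,\infty)$, the space $J_p$ is not isomorphic to a complemented subspace of $E$. Then the space $X$ in {\rm(a)} can be chosen extremely non-complex.
\end{enumerate}
In particular, there is a separable extremely non-complex space $X$, with $n^{(k)}(X)=1$ for every $k$, which contains an isometric copy of every separable real Banach space.
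\end{introthm}

By (J1), no $J_p$ is weakly sequentially complete. So the hypothesis in (b) holds for every separable weakly sequentially complete space, and in particular for every separable reflexive space. For instance, a separable extremely non-complex space can have $\ell_2$ as a $1$-complemented subspace. We do not know whether the hypothesis can be removed. For the last assertion of the theorem we need one further case.

\begin{fact}\label{fact:CK}
No space $J_p$ is isomorphic to a complemented subspace of $C[0,1]$.
\end{fact}

\begin{proof}
By a theorem of Pe{\l}czy\'nski \cite{Pelczynski}, every infinite-dimensional complemented subspace of $C[0,1]$ contains a copy of $c_0$. The space $J_p$ contains no copy of $c_0$, since its bidual is separable by (J1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspaces}]
Let $\Lambda\subseteq(2,\infty)$ be countably infinite and put $X:=X(E,\Lambda)$. By Fact~\ref{fact:norm}, the subspace $H_0$ of $X$ is isometric to $E$, and $\pi_0$ is a contractive projection onto it. Thus (a) follows from Theorem~\ref{thm:polynomial}.

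Under the hypothesis of (b), we choose $\Lambda$ so that no $J_p$ with $p\in\Lambda$ is isomorphic to a complemented subspace of $E$. By Lemma~\ref{lem:character}, $\chi_p(T^2)=\chi_p(T)^2\geq0$ for all $T\in\cL(X)$ and $p\in\Lambda$. Hence $X$ is extremely non-complex by Lemma~\ref{lem:daugavet}.

Finally, Fact~\ref{fact:CK} allows us to apply (b) to $E=C[0,1]$. By the Banach--Mazur theorem, this space contains every separable real Banach space isometrically.
\end{proof}

\end{document}
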